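# Primitivity of full free products by two plane rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Torres-Ayala proved that the unital full free product of two separable residually finite dimensional C\*-algebras, of dimensions at least 2 and 3, is primitive. We give a short elementary proof that does not need residual finite dimensionality.

## 1. Introduction

A C\*-algebra $A$ is *primitive* if it has a faithful irreducible representation. It is *prime* if $xAy\neq\{0\}$ for all nonzero $x,y\in A$. All representations below are unital \*-representations.

The unital full free product $A_1*A_2$ is generated by copies of $A_1$ and $A_2$ with a common unit. Any pair of representations of $A_1$ and $A_2$ on the same Hilbert space extends to a representation of $A_1*A_2$.

**Known results.** Yoshizawa [12] and Choi [2] showed that the full group C\*-algebra of a countable nonabelian free group is primitive. Bédos and Omland [1] proved that $C^*(G_1*G_2)$ is primitive for countable amenable groups with $|G_1|\ge2$ and $|G_2|\ge3$, and suggested that amenability should be unnecessary. Omland [9] proved a twisted version.

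The best general result I know is that of Dykema and Torres-Ayala [6]: $A_1*A_2$ is primitive if $A_1,A_2$ are unital, separable and residually finite dimensional, and $(\dim A_1-1)(\dim A_2-1)\ge2$. Their proof has three parts:

1. the Exel–Loring theorem [7] that $A_1*A_2$ is residually finite dimensional;
2. a general position theorem for subalgebras of matrix algebras, proved by case-by-case dimension estimates in Lie groups;
3. an infinite sequence of perturbations converging to an irreducible representation.

Torres-Ayala [10] extended this method to certain amalgamated products of finite dimensional algebras. I know of no other proof of the theorem in [6].

**What is new.** We prove the following stronger statement without any of these three parts.

> **Theorem.** Let $A_1,A_2$ be unital C\*-algebras with $(\dim A_1-1)(\dim A_2-1)\ge2$. Then $A_1*A_2$ is prime. If $A_1$ and $A_2$ are separable, then $A_1*A_2$ is primitive.

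This contains the main theorem of [6]. Since $C^*(G_1*G_2)=C^*(G_1)*C^*(G_2)$, it also confirms the suggestion of Bédos and Omland. To my knowledge the theorem is new in this generality.

Section 2 proves primeness using only the GNS construction and the spectral theorem. Primitivity then follows from Dixmier's classical theorem that separable prime C\*-algebras are primitive [4], whose short proof is recalled in Section 3. Section 4 contains complements that are not needed for the theorem.

Two ideas are borrowed. Perturbing a representation to create simple eigenvalues goes back to Choi [2]. Conjugating one free factor by a unitary near $1$ is the perturbation used in [6], and in a tracial setting in [8]. Here the unitary is just a rotation of one plane.

## 2. Proof of primeness

Put $A=A_1*A_2$. By symmetry we may assume that $\dim A_1\ge2$ and $\dim A_2\ge3$. This hypothesis is used only in the first lemma.

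**Lemma 1.** *There are self-adjoint elements $a\in A_1$, $b\in A_2$ and an element $c\in A_2$ with the following property. For each $\lambda\in\{0,1\}$, some representation $\sigma_\lambda$ of $A$ has orthonormal vectors $\xi,\eta,\omega$ on which these elements act by*
$$
a\xi=b\xi=\xi,\qquad a\omega=b\omega=0,\qquad c\xi=\eta,\qquad a\eta=\lambda\eta .
$$

*Proof.* Let $A_i$ act on $K_i$ by an infinite multiple of its universal representation, with multiplicities chosen so that $\dim K_1=\dim K_2$. Every spectral value $s$ of a self-adjoint $d\in A_i$ is then an eigenvalue of infinite multiplicity, because some state vanishes on $(d-s)^2$.

Take a nonscalar self-adjoint $a\in A_1$. After an affine change, its spectrum contains $0$ and $1$.

Next we find a self-adjoint $b\in A_2$ and a unit vector $\xi\in K_2$ such that
$$
0\in\operatorname{sp}(b),\qquad b\xi=\xi,\qquad A_2\xi\neq\mathbb C\xi .
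$$
Take a nonscalar self-adjoint $d\in A_2$.

- Suppose $d$ has three distinct spectral values $s_0,s_1,s_2$. Let $b=f(d)$, where $f$ is real and continuous, $f(s_0)=0$ and $f(s_1)=f(s_2)=1$. Let $\xi$ be the normalized sum of unit eigenvectors for $s_1$ and $s_2$. Then $d\xi\notin\mathbb C\xi$.
- Otherwise $d$ has exactly two spectral values, so $A_2$ contains a projection $q\ne0,1$. Since $\dim A_2\ge3$, there is $d'\in A_2$ outside $\mathbb Cq+\mathbb C(1-q)$. For $b=q$ or $b=1-q$, the operator $d'$ does not act as a scalar on $bK_2$. So some unit vector $\xi\in bK_2$ is not an eigenvector of $d'$.

The linear space $A_2\xi$ properly contains $\mathbb C\xi$, so it contains a unit vector $\eta=c\xi$ orthogonal to $\xi$. Since $\ker b$ is infinite dimensional, it contains a unit vector $\omega$ orthogonal to $\xi$ and $\eta$.

Finally, choose orthonormal eigenvectors of $a$ in $K_1$ with eigenvalues $1,\lambda,0$. Identify $K_1$ with $K_2$ by a unitary sending them to $\xi,\eta,\omega$, respectively. The two actions then define $\sigma_\lambda$. ∎

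Fix $a,b,c$ as in Lemma 1. A *fixed vector* of a representation $\pi$ of $A$ will mean a unit vector $\xi$ with $\pi(a)\xi=\pi(b)\xi=\xi$.

**Rotations.** Let $v,w$ be orthonormal vectors in the space of a representation $\pi$ of $A$. Let $u_t$ be the unitary that is the identity on $\{v,w\}^\perp$ and satisfies
$$
u_tv=(\cos t)\,v+(\sin t)\,w,\qquad u_tw=-(\sin t)\,v+(\cos t)\,w .
$$
The *rotation of $\pi$ in the plane $(v,w)$* is the representation $\pi_t$ that equals $\pi$ on $A_1$ and $u_t\pi(\cdot)u_t^*$ on $A_2$. We have
$$
\lim_{t\to0}\|\pi_t(x)-\pi(x)\|=0\qquad\text{for all }x\in A, \tag{1}
$$
because the elements with this property form a closed subalgebra containing $A_1$ and $A_2$.

The first rotation shows that every nonzero element has a right multiple that does not kill some fixed vector.

**Lemma 2.** *For every nonzero $x\in A$ there are $z\in A$ and a representation $\rho$ with a fixed vector $\xi$ such that $\rho(xz)\xi\ne0$.*

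*Proof.* Since $x=xa-x(a-1)$, there is $\lambda\in\{0,1\}$ with $x(a-\lambda)\neq0$. Choose a representation $\tau$ and a unit vector $\zeta$ with $\tau(x(a-\lambda))\zeta\ne0$.

Let $\pi=\sigma_\lambda\oplus\tau$, with $\xi,\eta$ as in Lemma 1, and let $\pi_t$ be its rotation in the plane $(\eta,\zeta)$. Since $u_t\xi=\xi$, the vector $\xi$ is a fixed vector of $\pi_t$, and
$$
\pi_t(c)\xi=u_t\eta=(\cos t)\,\eta+(\sin t)\,\zeta .
$$
Also $\pi_t(a-\lambda)\eta=\pi(a-\lambda)\eta=0$. Therefore
$$
\pi_t\big(x(a-\lambda)c\big)\xi=(\sin t)\;\pi_t\big(x(a-\lambda)\big)\zeta .
$$
By (1), this is nonzero for small $t>0$. Take $\rho=\pi_t$ and $z=(a-\lambda)c$. ∎

The second rotation uses a spectral projection of $aba$ to isolate a fixed vector.

**Lemma 3.** *Let $\xi$ be a fixed vector of $\pi$. If $x,y\in A$ satisfy $\pi(x)\xi\neq0$ and $\pi(y)\xi\ne0$, then $xAy^*\neq\{0\}$.*

*Proof.* After replacing $\pi$ by $\pi\oplus\sigma_0$, we have a unit vector $\omega\perp\xi$ with $\pi(a)\omega=\pi(b)\omega=0$. Let $\pi_t$ be the rotation of $\pi$ in the plane $(\xi,\omega)$, where $0<t\le1$. Let $P$ be the projection onto $\mathbb C\xi$.

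The plane $E=\operatorname{span}\{\xi,\omega\}$ reduces $u_t$ and the self-adjoint operators $\pi(a),\pi(b)$. On $E$, both $\pi(a)$ and $\pi(b)$ equal $P$, and $Pu_tPu_t^*P=(\cos^2t)P$. On $E^\perp$, the unitary $u_t$ is the identity. Hence
$$
\pi_t(aba)=(\cos^2t)P\ \oplus\ T\qquad\text{on }E\oplus E^\perp,
$$
where the self-adjoint operator $T=\pi(aba)|_{E^\perp}$ does not depend on $t$.

Let $Q_t$ be the projection onto $\ker(T-\cos^2t)\subseteq E^\perp$. Then $P+Q_t$ is the spectral projection of $\pi_t(aba)$ for the point $\cos^2t$. In particular, it lies in the strong closure of $\pi_t(A)$.

Suppose that $xAy^*=\{0\}$. Then
$$
\pi_t(x)\,(P+Q_t)\,\pi_t(y)^*=0\qquad(0<t\le1). \tag{2}
$$
The projections $Q_{1/n}$ belong to distinct spectral values of $T$, or are zero. So they are mutually orthogonal and tend strongly to $0$. Putting $t=1/n$ in (2) and using (1), we get $\pi(x)P\pi(y)^*=0$. But this operator is
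$$
v\longmapsto\langle v,\pi(y)\xi\rangle\,\pi(x)\xi,
$$
which is nonzero. This is a contradiction. ∎

**Proof that $A$ is prime.** Let $x,y\in A$ be nonzero. Lemma 2, applied to $x$ and to $y^*$, gives elements $z_1,z_2$ and representations $\rho_1,\rho_2$ with fixed vectors $\xi_1,\xi_2$ such that
$$
\rho_1(xz_1)\xi_1\ne0,\qquad \rho_2(y^*z_2)\xi_2\ne0 .
$$
The vector $(\xi_1\oplus\xi_2)/\sqrt2$ is a fixed vector of $\rho_1\oplus\rho_2$, and neither $xz_1$ nor $y^*z_2$ kills it. By Lemma 3, $xz_1Az_2^*y\ne\{0\}$. Hence $xAy\neq\{0\}$. ∎

## 3. From prime to primitive

If $A_1$ and $A_2$ are separable, so is $A_1*A_2$. The following standard fact therefore completes the proof of the theorem. Neither it nor its proof is new.

**Proposition 4 (Dixmier [4]).** *A separable unital prime C\*-algebra $A$ is primitive.*

*Proof.* Let $(x_n)_{n\ge1}$ be dense in the set of positive elements of norm one, and put $y_n=(x_n-\frac12)_+\ne0$. A representation $\pi$ that kills no $y_n$ satisfies $\|\pi(x_n)\|>\frac12$ for all $n$. It therefore kills no positive element of norm one, so it is faithful.

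Define positive elements $h_n$ of norm one recursively. Put $h_0=1$. By primeness, choose $w_n\in(h_{n-1}-\frac12)_+\,A\,y_n$ of norm one, and put $h_n=w_nw_n^*$.

Let $e_n=\min(2h_n,1)$. Then $e_{n-1}h_n=h_n$, so $e_{n-1}e_n=e_n$, and hence $e_n\le e_{n-1}$. The sets $\{\varphi:\varphi(e_n)=1\}$ thus form a decreasing sequence of nonempty weak\*-compact faces of the state space. By compactness and the Krein–Milman theorem, their intersection contains a pure state.

The GNS representation of this state is irreducible. It kills no $e_n$, hence no $h_n$, hence no $y_n$. So it is faithful. ∎

## 4. Complements

The consequences drawn in [6] also hold without residual finite dimensionality.

**Corollary 5.** *In the separable case of the theorem, the range of a faithful irreducible representation of $A=A_1*A_2$ contains no nonzero compact operator. Consequently $A$ is antiliminal, it has uncountably many pairwise inequivalent faithful irreducible representations, and its pure states are weak\*-dense in its state space.*

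*Proof.* If the range contains a nonzero compact operator, it contains all compact operators [5, 4.1.10]. Then $A$ has a nonzero projection $e$ with $eAe=\mathbb Ce$.

By Lemma 2 there are $x\in eA$ and a representation $\pi$ with a fixed vector $\xi$ such that $\pi(x)\xi\ne0$. Since $xAx^*\subseteq\mathbb Ce$, there is a finite positive measure $\nu$ on $\operatorname{sp}(aba)$ with
$$
x\,f(aba)\,x^*=\Big(\int f\,d\nu\Big)e
$$
for all continuous $f$. Apply the representation $\pi_t$ from the proof of Lemma 3, and let $f$ decrease to the indicator function of $\{\cos^2t\}$. This gives
$$
\pi_t(x)(P+Q_t)\pi_t(x)^*=\nu(\{\cos^2t\})\,\pi_t(e).
$$
Hence $\nu(\{\cos^2t\})\ge\|\pi_t(x)\xi\|^2>0$ for all small $t>0$. This is impossible, since a finite measure has only countably many atoms.

The remaining assertions hold for every separable unital C\*-algebra with a faithful irreducible representation whose range contains no nonzero compact operator. These are classical results of Glimm and Dixmier; see [1, §3] and [5, 11.2.4]. ∎

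**The dimension hypothesis cannot be dropped.** We have $\mathbb C*B=B$ for every unital $B$. The algebra $\mathbb C^2*\mathbb C^2$ is generated by two universal projections $p,q$. It has the nonscalar central element $(p-q)^2$, so it is not prime.

**Separability cannot be dropped for primitivity.** Let $A_1=\mathbb C^2$, and let $A_2$ be the unitization of $c_0(S)$ for an uncountable set $S$. In any representation of $A_1*A_2$, a given vector $v$ is killed by all but countably many of the orthogonal projections $\delta_s$, $s\in S$. So $A_2v$ is separable. By induction on the length of words, every cyclic representation of $A_1*A_2$ acts on a separable space, and therefore kills some $\delta_s$.

Thus this free product of two commutative algebras is prime but not primitive. The first prime nonprimitive C\*-algebra was constructed by Weaver [11]; see also [3].
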